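\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\U}{\mathbf U}
\newcommand{\B}{\mathbf B}
\newcommand{\f}{\mathbf f}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\oL}{{}^{\omega}\Lambda}
\newcommand{\di}{\diamondsuit}

\begin{document}

\title{Lefschetz property and universality of structure constants of canonical bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\dot\U$ be the modified quantum group of a symmetric Cartan datum, with canonical basis $\dot\B$. Fang and He proved Lusztig's conjecture that the structure constants of $\dot\B$ lie in $\N[v,v^{-1}]$. We determine these constants as a set, for each connected datum of infinite type whose diagram has a simple edge. The constants of the multiplication are exactly the sums of positive quantum integers of a common parity. The constants of the comultiplication are exactly the elements of $\N[v^{\pm2}]\cup v\N[v^{\pm2}]$. The same holds for the types $A_n$ taken together. In particular, every structure constant of every symmetric type already occurs for $\widehat{\mathfrak{sl}}_3$, and for some $\mathfrak{sl}_n$.
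\end{abstract}

\maketitle

\section*{Introduction}

\subsection{Lusztig's positivity conjecture}
Let $(I,\cdot)$ be a symmetric Cartan datum, $\dot\U$ the modified quantum group of the simply connected root datum, and $\dot\B$ its canonical basis \cite[Part IV]{L}. We consider two sets of Laurent polynomials:
\begin{itemize}
\item \textbf{(Multiplication)} the set $\mathcal M(I)$ of coefficients of the products $\dot a\dot b$ in the basis $\dot\B$, for $\dot a,\dot b\in\dot\B$;
\item \textbf{(Comultiplication)} the set $\mathcal C(I)$ of coefficients of the coproducts $\dot\Delta(\dot b)$ in $\dot\B\otimes\dot\B$, for $\dot b\in\dot\B$.
\end{itemize}
Lusztig conjectured that both sets lie in $\N[v,v^{-1}]$ \cite[Conjecture 25.4.2]{L}. We ask what these sets are for a given quantum group.

\subsection{Previous work}
Multiplication positivity follows from \cite{BLM} in type $A$ and from \cite{W} in simply-laced finite type. In affine type $A$, Fu and Shoji \cite{FS} identified the constants with constants of the half of a larger quantum group. Fang and He \cite{FH1} obtained such an identification in all symmetric types, for the comultiplication and for products with a spherical parabolic factor. They completed the proof of the conjecture in \cite{FH2}, by writing each multiplication constant as a comultiplication constant.

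Two results on Hecke algebras are models for our question. Elias and Williamson \cite{EW} strengthened the positivity of the Kazhdan--Lusztig structure constants to unimodality. Polo \cite{P} showed that every polynomial in $1+q\N[q]$ is a Kazhdan--Lusztig polynomial of a symmetric group.

\subsection{Main results}
Write $[n]=(v^n-v^{-n})/(v-v^{-1})$, and set
\begin{align*}
\mathcal P&=\N[v^2,v^{-2}]\cup v\N[v^2,v^{-2}],\\
\mathcal L&=\{[n_1]+\dots+[n_\rho];\ \rho\geqslant0,\ n_\alpha\geqslant1,\ n_1\equiv\dots\equiv n_\rho \bmod 2\}.
\end{align*}
Thus $\mathcal L$ consists of the elements of $\mathcal P$ that are bar-invariant and unimodal in steps of $v^2$.

\begin{theorem}\label{upper}
For every symmetric Cartan datum, $\mathcal M(I)\subset\mathcal L$ and $\mathcal C(I)\subset\mathcal P$.
\end{theorem}

Our main result is that a single quantum group attains both bounds. A \emph{simple edge} is a pair $i,j\in I$ with $i\cdot j=-1$.

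\begin{theorem}\label{main}
\leavevmode
\begin{enumerate}
\item \textbf{(Infinite type)} If $(I,\cdot)$ is connected, is not of finite type, and has a simple edge, then
\[\mathcal M(I)=\mathcal L,\qquad \mathcal C(I)=\mathcal P.\]
\item \textbf{(Finite type $A$)} We have $\bigcup_n\mathcal M(A_n)=\mathcal L$ and $\bigcup_n\mathcal C(A_n)=\mathcal P$.
\end{enumerate}
In both cases, products whose left factor is a Chevalley generator already give all of $\mathcal L$.
\end{theorem}

Part (1) covers every connected simply-laced infinite type, hence every symmetric affine type other than $A_1^{(1)}$.

\begin{corollary}
Every multiplication (resp. comultiplication) constant of any symmetric type is a multiplication (resp. comultiplication) constant for $\widehat{\mathfrak{sl}}_3$, and for $\mathfrak{sl}_n$ when $n$ is large.
\end{corollary}

We do not determine the two sets for an individual finite type, or for diagrams all of whose edges are multiple. For these we prove only Theorem \ref{upper}.

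\subsection{The construction}
The main difficulty is to produce constants with long gaps between their terms, without enlarging the Cartan datum. We show that
\begin{equation}\tag{$*$}
\prod_{\alpha=1}^{\rho}(v^{N_\alpha-1}+v^{1-N_\alpha}),\qquad N_\alpha\geqslant2,
\end{equation}
occurs, up to a power of $v$, in the product of a Chevalley generator and a dual canonical basis element. For this we mutate the quiver of a quantum unipotent coordinate ring until it contains $\rho$ disjoint acyclic blocks. Each block contributes one factor. Two identities in $\dot\U$ then keep only the terms of $(*)$ whose exponents lie in a chosen interval, and these terms can be prescribed freely.

The search for prescribed subquivers in a mutation class was suggested by \cite{FIL}. Our estimate on the acyclic blocks uses the standard monomials of \cite{BZ}. It is an algebraic form of the dimension formula for quiver Grassmannians used in \cite{KQ}.

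\subsection{Organization of the paper}
\begin{itemize}
\item Section \ref{s1} states the results that we quote.
\item Section \ref{s2} proves Theorem \ref{upper}.
\item Section \ref{s3} constructs the blocks.
\item Section \ref{s4} obtains the constant $(*)$.
\item Section \ref{s5} proves the two identities and Theorem \ref{main}.
\end{itemize}

\section{Preliminary}\label{s1}

\subsection{Quantum group}
We use the notation of \cite{L}. All Cartan data are symmetric, with $i\cdot i=2$. We write $\zeta_i=\langle i,\zeta\rangle$ for a weight $\zeta$. The structure constants depend on the weights only through these integers \cite[\S6.6]{FH1}. So we may use any root datum in which the $\zeta_i$ can be prescribed arbitrarily, and we take it $X$-regular and $Y$-regular. We have
\[\Delta(E_i)=E_i\otimes1+K_i\otimes E_i,\qquad \Delta(F_i)=1\otimes F_i+F_i\otimes K_{-i}.\]

Let $\B$ be the canonical basis of $\f$, and write $r(b)=\sum r^b_{b_1,b_2}\,b_1\otimes b_2$. The maps ${}_ir$ and $r_i$ are defined by the components $\theta_i\otimes{}_ir(x)$ and $r_i(x)\otimes\theta_i$ of $r(x)$. If $r(x)=\sum x_1\otimes x_2$, then by \cite[\S3.1.5]{L},
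\begin{equation}\label{cop}
\Delta(x^+)=\sum x_1^+K_{|x_2|}\otimes x_2^+ .
\end{equation}

\subsection{Canonical basis}
A linear map between spaces with chosen bases is \emph{based} if it sends each basis element to a basis element or to $0$, and the nonzero images are distinct. We use the following facts.

\begin{enumerate}
\item[(B1)] The anti-automorphism $\sigma$ preserves $\B$. If $b\in\B$ and $i$ does not occur in $|b|$, then $\theta_ib,\,b\theta_i\in\B$. The structure constants of $\B$ lie in $\N[v,v^{-1}]$. See \cite[Theorems 14.3.2, 14.4.3, 14.4.13]{L}.
\item[(B2)] For dominant $\lambda,\lambda'$, the canonical basis element $m\di m'$ of $\oL_\lambda\otimes\Lambda_{\lambda'}$ is the unique $\Psi$-invariant element that differs from $m\otimes m'$ by a $v^{-1}\Z[v^{-1}]$-combination of tensors of canonical basis elements. Here $\Psi=\Theta\circ(\bar{\ }\otimes\bar{\ })$. See \cite[Theorem 24.3.3]{L}.
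\item[(B3)] We have $\dot\B=\{x\di_\zeta y\}$ with $x,y\in\B$, and these elements are bar-invariant. For $\zeta=\lambda'-\lambda$, the map $u\mapsto u(\xi_{-\lambda}\otimes\eta_{\lambda'})$ on $\dot\U1_\zeta$ is based. It sends $x\di_\zeta y$ to $x^+\xi_{-\lambda}\di y^-\eta_{\lambda'}$, read as $0$ if a factor vanishes. Moreover
\[x\di_\zeta y-x^+y^-1_\zeta\in\sum_{0\neq\nu\in\N[I]}\f_{|x|-\nu}^+\,\f_{|y|-\nu}^-\,1_\zeta .\]
See \cite[Theorem 25.2.1]{L} and its proof.
\item[(B4)] We have $\sigma(\dot\B)=\dot\B$ \cite[Theorem 4.3.2]{K}. Elements of $\B$ and $\dot\B$ remain canonical when the Cartan datum is enlarged \cite[\S\S2.2, 2.3]{FH2}.
\end{enumerate}

\subsection{Quantum cluster structure}
Let $\f^*$ be the graded dual of $\f$, with product $b_1^*b_2^*=\sum_b r^b_{b_1,b_2}b^*$. Fix a reduced word $(i_1,\dots,i_M)$ and put $V=\{1,\dots,M\}$. The associated quantum unipotent coordinate ring $A\subset\f^*$ is spanned by a subset of the dual canonical basis \cite{Ki}. After adjoining $v^{1/2}$ it is a quantum cluster algebra \cite{GLS,KKKO}.

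The initial quiver is as follows. Let $s^+$ be the next position after $s$ carrying the same letter. A vertex $s\in V$ is mutable if $s^+$ exists. Between mutable vertices there is an arrow $s^+\to s$, and there are $-i_s\cdot i_t$ arrows $s\to t$ when $s<t<s^+<t^+$. The cluster variable at the vertex $1$ is $\theta_{i_1}^*$, up to a power of $v^{1/2}$. Conventions differ by reversal of all arrows and by $v\leftrightarrow v^{-1}$, and our arguments allow for both.

Consider any seed. Let $(\,|\,)$ be the standard inner product on $\Z^V$, with standard basis $(e_s)$. For mutable $s$ put
\[Be_s=\sum_{s\to t}e_t-\sum_{t\to s}e_t,\qquad \gamma(e_s)=-e_s+\sum_{t\to s}e_t,\]
and extend $B$ and $\gamma$ linearly. The seed embeds $A$ in a quantum torus with basis $z^g$, $g\in\Z^V$, where
\[z^gz^h=q^{\Omega(g,h)}z^{g+h},\qquad \Omega(Bn,g)=(n|g).\]
Here $q\in\{v,v^{-1}\}$ and $\Omega$ is a skew-symmetric form with values in $\frac12\Z$. In particular $B$ is injective, and
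\begin{equation}\label{prod}
z^{h+Bm}z^{g+Bn}=q^{\Omega(h,g)}\,q^{(m|g)-(n|h)+(m|Bn)}\,z^{h+g+B(m+n)}.
\end{equation}
The cluster monomials of the seed are the $z^a$ with $a\in\N^V$. Mutation at $s$ replaces $z_s=z^{e_s}$ by $z'_s=z^{\gamma(e_s)}+z^{\gamma(e_s)+Be_s}$. We put $y_s=z^{Be_s}$.

\begin{theorem}[{\cite{KKKO,KK}; see also \cite{Q}}]\label{cl}
Rescaling the dual canonical basis of $A$ by powers of $v^{1/2}$ gives a basis $\mathcal B$ with the following properties in every seed.
\begin{enumerate}
\item The cluster monomials belong to $\mathcal B$.
\item Each element of $\mathcal B$ has the form $L_g=\sum_n f_{g,n}z^{g+Bn}$. Here $n\geqslant0$ is supported on the mutable vertices, $f_{g,0}=1$, and the $f_{g,n}$ are bar-invariant. Distinct elements have distinct degrees $g$.
\end{enumerate}
\end{theorem}

For $a\gg0$, the product $z^aL_g$ is a combination of cluster monomials. So by (B1), the $f_{g,n}$ have nonnegative coefficients. Since no cancellation can then occur in a product of elements of $\mathcal B$, we also have the following.

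\begin{enumerate}
\item[(B5)] Suppose that a product of elements of $\mathcal B$ equals $\sum_{n\geqslant0}c_nz^{g+Bn}$ with $c_0=1$, up to a power of $q^{1/2}$. Then $L_g$ exists and occurs in the product, and $f_{g,n}\leqslant c_n$ coefficientwise.
\end{enumerate}

\section{Lefschetz property of structure constants}\label{s2}

\subsection{The negative part}
The following is a standard consequence of Lusztig's construction. The substitution $v\mapsto-v$ is a simple case of the twisting in \cite{CFLW}.

\begin{lemma}\label{half}
The multiplication constants of $\B$ lie in $\mathcal L$, and its comultiplication constants lie in $\mathcal P$.
\end{lemma}
\begin{proof}
Choose an integral bilinear form $\epsilon$ with $\epsilon(\nu,\nu')+\epsilon(\nu',\nu)=\nu\cdot\nu'$. On the free algebra in the $\theta_i$, define a map $\tau$, semilinear for $v\mapsto-v$, by
\[\tau(\theta_{i_1}\cdots\theta_{i_k})=(-1)^{\sum_{s<t}\epsilon(i_s,i_t)}\theta_{i_1}\cdots\theta_{i_k}.\]
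Lusztig's pairing of two words of length $k$ is $(1-v^{-2})^{-k}\sum_\pi v^{\sum i_s\cdot i_t}$. Here $\pi$ runs over the permutations taking the first word to the second, and the exponent is summed over the inversions of $\pi$. Hence $(\tau x,\tau y)=\tau((x,y))$. So $\tau$ descends to $\f$, and it permutes $\pm\B$ by \cite[Theorem 14.2.3]{L}.

Every $b\neq1$ in $\B$ satisfies $b\equiv\theta_i^{(n)}b'\not\equiv0$ modulo $\theta_i^{n+1}\f$ for some $i$, some $n\geqslant1$ and some $b'\in\B$. The space $\theta_i^{n+1}\f$ is spanned by a subset of $\B$ \cite[\S14.3]{L}. By induction on the degree, $\tau(b)=\pm b$. On homogeneous components, $\tau$ commutes up to sign with the multiplication, hence also with its adjoint $r$. So every structure constant is even or odd in $v$, and lies in $\mathcal P$ by (B1).

In Lusztig's construction \cite[\S9.2, \S13.2]{L}, $bb'$ is the class of the direct image of a pure perverse sheaf under a projective morphism. Let $\sum d_kv^k$ be a coefficient of $bb'$. The relative hard Lefschetz theorem \cite[Th\'eor\`eme 5.4.10]{BBD} gives $d_{-k}=d_k\geqslant d_{k+2}$ for $k\geqslant0$. So this coefficient lies in $\mathcal L$.
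\end{proof}

\subsection{Reduction to the negative part}
For $w$ in the Weyl group, let $\xi_{-w\lambda}\in\oL_\lambda$ be the canonical basis element of weight $-w\lambda$. The next proof adapts an argument of Kashiwara given in \cite[Theorem 2.2]{BW2}.

\begin{lemma}\label{ext}
Let $\lambda,\lambda'$ be dominant and $p=\xi_{-w\lambda}\otimes\eta_{\lambda'}$. The map $\dot\U1_{\lambda'-w\lambda}\to\oL_\lambda\otimes\Lambda_{\lambda'}$, $u\mapsto up$, is based.
\end{lemma}
\begin{proof}
Take large dominant weights $\nu,\nu'$ with $\nu'-\nu=-w\lambda$. The map factors as
\[\dot\U1_{\lambda'-w\lambda}\to\oL_\nu\otimes\Lambda_{\nu'+\lambda'}\xrightarrow{1\otimes\iota}\oL_\nu\otimes\Lambda_{\nu'}\otimes\Lambda_{\lambda'}\xrightarrow{\phi\otimes1}\oL_\lambda\otimes\Lambda_{\lambda'},\]
where $\iota(\eta)=\eta\otimes\eta$ and $\phi(\xi\otimes\eta)=\xi_{-w\lambda}$. The map $\iota$ is based by \cite[Proposition 2.11]{BW1}, and $\phi$ is based by \cite[\S8.2]{K}. So each arrow preserves the $\Z[v^{-1}]$-lattices spanned by canonical basis elements and their tensors, and is based modulo $v^{-1}$. For $\dot b\in\dot\B$ the vector $\dot bp$ is $\Psi$-invariant, because $p$ is. Now apply (B2).
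\end{proof}

Let $m_{\dot a,\dot b}^{\dot c}$ be the coefficient of $\dot c$ in $\dot a\dot b$. The next statement is a variant of the thickening in \cite{FH1}, with one new vertex.

\begin{proposition}\label{str}
Let $\dot a,\dot b,\dot c\in\dot\B$ with $m_{\dot a,\dot b}^{\dot c}\neq0$. There are a symmetric Cartan datum on $I\sqcup\{0\}$, elements $y,y'$ of its basis $\tilde\B$, and a weight $\mu$ such that
\[m_{\dot a,\dot b}^{\dot c}=m_{\dot a,\;y^-1_\mu}^{y'^-1_\mu}.\]
On the right, $\dot a$ denotes its lift to the appropriate weight.
\end{proposition}
\begin{proof}
Choose dominant $\lambda,\lambda'$ such that neither $\dot b$ nor $\dot c$ kills $\xi_{-\lambda}\otimes\eta_{\lambda'}$. Set $0\cdot i=-\lambda'_i$, and lift $\lambda$ to a dominant weight of the larger quantum group $\tilde\U$. Let $\varpi$ be a fundamental weight at $0$. Consider the $\tilde\U$-module $\oL_\lambda\otimes\Lambda_\varpi$, with generator $\xi\otimes\eta$.

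The $\U$-modules $\U\xi$ and $\U F_0\eta$ are simple, of lowest weight $-\lambda$ and highest weight $\lambda'$. By (B1) and (B4), their canonical bases are subsets of the ambient ones. Since $F_0$ kills $\U\xi$, the quasi-$\mathcal R$-matrices of $\U$ and $\tilde\U$ agree on $\U\xi\otimes\U F_0\eta$. Hence
\[\beta=\dot b(\xi\otimes F_0\eta),\qquad \beta'=\dot c(\xi\otimes F_0\eta)\]
are canonical basis elements, and $m_{\dot a,\dot b}^{\dot c}$ is the coefficient of $\beta'$ in $\dot a\beta$.

The Demazure modules $D=\U^-\xi_{-w\lambda}$, for $w$ in the Weyl group of $I$, form a directed family with union $\U\xi$ \cite[\S1.10]{FH1}. Choose $w$ with $\beta,\beta'\in D\otimes\U F_0\eta$. Put $p=\xi_{-w\lambda}\otimes\eta$, and let $\mu$ be its weight. Since $F_i\eta=0$ for $i\in I$, the space $\tilde\U^-p$ contains $D\otimes\eta$. The space $D$ is stable under all $F_i$, including $F_0$. By induction, using the formula for $\Delta(F_i)$, the space $\tilde\U^-p$ contains $D\otimes\Lambda_\varpi$.

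By Lemma \ref{ext}, it follows that $\beta=y^-p$ and $\beta'=y'^-p$ for some $y,y'\in\tilde\B$. The same lemma identifies the coefficient of $y'^-p$ in $\dot ay^-p$ with the stated constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Apply Proposition \ref{str} and then $\sigma$. A nonzero multiplication constant becomes one whose left factor is $x^-1_\gamma$ with $x\in\tilde\B$. A second application of Proposition \ref{str} makes it the coefficient of $y'$ in $xy$, where $x,y,y'$ are canonical basis elements of a larger algebra $\f$. So it lies in $\mathcal L$ by Lemma \ref{half}.

By \cite[Theorem 5.8]{FH1}, each comultiplication constant of $\dot\B$ is a power of $v$ times a comultiplication constant of a larger algebra $\f$. So it lies in $\mathcal P$.
\end{proof}

\section{Mutation of marked quivers}\label{s3}

\subsection{Marked quivers}
A \emph{marked quiver} is a quiver without loops or $2$-cycles, with a set of marked vertices. We allow three moves.
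\begin{enumerate}
\item[(M1)] Mutate at an unmarked vertex.
\item[(M2)] Delete an unmarked vertex.
\item[(M3)] Let $s$ be marked. Suppose its out-neighbours (resp. in-neighbours) are unmarked and joined to it by single arrows. Mark all of them, mutate at $s$, and delete $s$.
\end{enumerate}
We call (M3) \emph{pushing} the mark. To \emph{eliminate} an unmarked vertex is to mutate at it and then delete it.

Let $\Sigma_M$ be the quiver on $\{1,\dots,M\}$ with arrows $s\to s+1$ and $s+2\to s$, and with the vertex $1$ marked. Let $Q_N$ be the acyclic quiver with vertices $p_1,\dots,p_N,k,u$ and arrows
\[p_t\to k,\qquad p_t\to u,\qquad k\to u.\]
Let $Q'_N$ be its mutation at $k$, with $k$ marked. The arrows of $Q'_N$ are $u\to k\to p_t\rightrightarrows u$.

\begin{proposition}\label{game}
Let $N_1,\dots,N_\rho\geqslant1$. For large $M$, the moves transform $\Sigma_M$ into $Q'_{N_1}\sqcup\dots\sqcup Q'_{N_\rho}$. The same holds for the opposite of $\Sigma_M$.
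\end{proposition}

\subsection{Triangulations}
We recall the $SL_3$ quiver of a triangulated oriented polygon \cite[\S10]{FG}, without its boundary vertices. It has one vertex at the centre of each triangle and two on each diagonal, one near each end. On each diagonal bounding a triangle, the first vertex in clockwise order receives an arrow from the centre, and the second sends an arrow to the centre. Two vertices near the same corner of a triangle are joined by an arrow that completes an oriented $3$-cycle with the centre. There are no other arrows.

The flip of a diagonal is given by mutating at its two vertices and then at the two adjacent centres \cite[\S10.3]{FG}.

Let $m$ be odd. Mutate $\Sigma_{3m-2}$ at all $s\equiv4\bmod6$. The arrows among $s-2,\dots,s+2$ become
\[s-2\to s\to s+2\to s-2,\qquad s+1\to s\to s-1 .\]
The result is the quiver of a fan of $m$ triangles with centres $1,4,7,\dots$. The marked vertex is the centre of an \emph{ear}, that is, of a triangle bounded by only one diagonal. All triangulations containing this ear are connected by flips of the other diagonals. So (M1) produces the quiver of each of them. Reversing all arrows only reverses the orientation of the polygon.

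\subsection{Proof of Proposition \ref{game}}
\emph{Step 1: trees.} Let $\mathbb T$ be a tree with all degrees at most $3$, rooted at a leaf, with some trivalent vertices called special. Take a triangle for each vertex of $\mathbb T$, and assign one of its sides to each incident edge. Select one quiver vertex on each assigned side, as follows.
\begin{itemize}
\item In a nonspecial triangle, always select the first vertex in clockwise order.
\item In a special triangle, on the two sides leading away from the root, select the vertices near their common corner. On the third side select either vertex.
\end{itemize}
For each edge of $\mathbb T$, glue its two assigned sides to two sides of a new triangle. There are two ways to do this. In at least one of them the two selected vertices are not both near the common corner; use that one.

We obtain a triangulated polygon with an odd number of triangles, and the root gives an ear. Pass to its quiver, and delete everything except the centres and the selected vertices. What remains is a subdivision of $\mathbb T$, with the root marked and with an oriented $3$-cycle $o\to a\to a'\to o$ in place of each special vertex. Here $o$ is the centre and faces the root. By our choice of the sides, we decide which branch is attached at $a$ and which at $a'$. Every nonspecial trivalent vertex is a source.

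\emph{Step 2: separating the blocks.} Choose $\mathbb T$ by starting from a tree whose leaves are the root and $\rho$ special vertices, and attaching two branches at each special vertex. Push the mark away from the root until the marks are at the $\rho$ vertices $o$. No arrow is created, because each vertex that we remove has only one remaining neighbour or is a source. We now have $\rho$ disjoint marked quivers, and we treat them separately.

The branch at $a$ is a tree. By mutations at its sinks and sources other than $a$, we can orient all its edges towards $a$. Eliminating a vertex then contracts its outgoing edge. Every rooted tree arises by contraction from a suitable branch. The same holds at $a'$, with the edges oriented away from $a'$. So we can reach the quiver
\[o\to a\to a'\to o,\qquad l_1,l_2\to a,\qquad a'\to l_3,l_4,\qquad p_1,\dots,p_N\to l_2,\]
with $o$ marked and $N=N_\alpha$.

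\emph{Step 3: one block.} The arrows $p_t\to l_2$ do not change until (iv), and we omit them in (i)--(iii).
\begin{enumerate}
\item[(i)] Mutate at $a$, and push the mark from $o$ to $a$. The arrows are $a\to l_1,l_2\to a'\to a$ and $a'\to l_3,l_4$.
\item[(ii)] Mutate at $a'$, and push the mark from $a$ to $a'$. The arrows are $l_3,l_4\to a'\to l_1,l_2$, and one arrow from each of $l_1,l_2$ to each of $l_3,l_4$.
\item[(iii)] Mutate at $l_1$, and eliminate $l_3$ and $l_4$. The arrows are $l_1\to a'\to l_2\rightrightarrows l_1$.
\item[(iv)] Mutate at $l_2$. The arrows are $l_2\to a'\to l_1\rightrightarrows l_2$ and $l_2\to p_t\rightrightarrows l_1$.
\item[(v)] Push the mark from $a'$ to its in-neighbour $l_2$. The arrows are $l_1\to l_2\to p_t\rightrightarrows l_1$.
\end{enumerate}
This is $Q'_N$, with $u=l_1$ and $k=l_2$. \qed

\section{Structure constant of dual canonical basis}\label{s4}

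\subsection{Expansion of a Chevalley generator}
Fix $\rho\geqslant1$ and $N_1,\dots,N_\rho\geqslant2$. We work in one of the following two settings.
\begin{itemize}
\item The datum is as in Theorem \ref{main}(1), with a simple edge $i,j$. We take a Coxeter word beginning with $i$. All its powers are reduced \cite{S}.
\item The datum is $A_n$ with $n$ large, and $i=1$, $j=2$. We take the Coxeter word $(1,3,5,\dots,2,4,6,\dots)$. Its $\ell$-th power is reduced for $2\ell\leqslant n+1$.
\end{itemize}
Let $A$ be the algebra attached to a high reduced power of this word. The mutable positions carrying $i$ or $j$ span a full subquiver $\Sigma_M$, or its opposite, with $M$ as large as we need. The cluster variable $\theta$ at its marked vertex is $\theta_i^*$, up to a power of $v^{1/2}$.

For $K\subset V$ put $e_K=\sum_{s\in K}e_s$.

\begin{lemma}\label{piece}
There is a seed of $A$ with a set $S$ of mutable vertices spanning the full subquiver $\bigsqcup_\alpha Q_{N_\alpha}$, and with the following property. Let $K\subset S$ consist of the vertices $k$ of the blocks. For some $h$ with $h|_S=\gamma(e_K)|_S$, the terms of $\theta$ with exponents in $h+B\Z^S$ are
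\[\sum_{J\subset K}z^{h+Be_J}.\]
\end{lemma}
\begin{proof}
The coefficients of $\theta$ are nonnegative and bar-invariant, so it suffices to work at $q^{1/2}=1$. Consider a seed and a set $S$ of mutable vertices with marked subset $K$. We show that the moves preserve the following condition: for some $h$ with $h|_S=e_K$, the terms of $\theta$ with exponents in $h+B\Z^S$ reduce to $z^h$. The condition holds for $\Sigma_M$ in the initial seed.

Grade the torus by $\Z^V/B\Z^S$. For $s\in S$ the exchange relation is homogeneous. Moreover, the $y_t$ with $t\in S$ before and after mutation at $s$ are rational functions of each other. So mutation at $s$ preserves the homogeneous components of $\theta$. This settles (M1), because $h_s=0$ there. The move (M2) only shrinks $S$. In (M3) we have $h_s=1$, so $z^h$ becomes a sum of two monomials in the new seed. On $S\setminus\{s\}$ their exponents are
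\[e_{K\setminus\{s\}}+\sum_{s\to t}e_t\qquad\text{and}\qquad e_{K\setminus\{s\}}+\sum_{t\to s}e_t .\]
The full exponents differ by $\pm Be_s$. Since $B$ is injective, they lie in different cosets once $s$ is removed from $S$. This settles (M3).

Now apply Proposition \ref{game}, and then mutate at all vertices of $K$.
\end{proof}

From now on we work in this seed.

\subsection{Bounds on Laurent coefficients}
For $m,n\in\Z^S$, let
\[\chi(m,n)=\sum_sm_sn_s-\sum_{s\to t}m_sn_t\]
be the Euler form. The definitions give
\begin{equation}\label{euler}
(n|\gamma(m))=-\chi(n,m),\qquad (n|Bm)=\chi(n,m)-\chi(m,n).
\end{equation}
Put $D(g,n)=-(n|g)-\chi(n,n)$. Call $g\in\Z^V$ \emph{admissible} if $g=a+\gamma(d)$ with $a\in\N^V$ and $d\in\N^S$. Any $g$ becomes admissible when its entries outside $S$ are increased enough. Indeed, the quiver on $S$ is acyclic, so we can choose the $d_s$ successively, from sinks to sources, to make $a_s\geqslant0$ on $S$.

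\begin{lemma}\label{deg}
Let $g=a+\gamma(d)$ be admissible. Then $L_g$ exists. If $f_{g,n}\neq0$, then $0\leqslant n\leqslant d$ and $D(g,n)\geqslant0$. If in addition $D(g,n)=0$, then $f_{g,n}=1$.
\end{lemma}
\begin{proof}
Consider $z^a\prod_{s\in S}(z'_s)^{d_s}$, where the target of each arrow stands to the left of its source. By \eqref{prod} and \eqref{euler}, up to a power of $q^{1/2}$ this product equals
\[\sum_{0\leqslant n\leqslant d}q^{-(n|a)-\sum_{s\to t}n_s(d_t-n_t)}\prod_{s\in S}\begin{bmatrix}d_s\\ n_s\end{bmatrix}z^{g+Bn}.\]
The coefficient of $z^{g+Bn}$ is monic in $q$, of degree $-(n|a)+\chi(n,d-n)=D(g,n)$. By (B5) it dominates the bar-invariant polynomial $f_{g,n}$. The assertions follow.
\end{proof}

We say that $n$ \emph{occurs} in $L_g$ if $f_{g,n}\neq0$.

\begin{lemma}\label{string}
Let $n$ occur in $L_g$, let $s\in S$, and suppose $\ell=-(g+Bn)_s\geqslant0$. If $n$ is the smallest (resp. largest) element of $n+\Z e_s$ that occurs, then $n+\ell e_s$ (resp. $n-\ell e_s$) occurs.
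\end{lemma}
\begin{proof}
Put $q^{1/2}=1$. The expansion of $L_g$ in the seed mutated at $s$ has nonnegative coefficients. So the part of $L_g$ of degree $-\ell$ in $z_s$ is $(1+y_s)^\ell$ times a Laurent polynomial with nonnegative coefficients. Restrict this identity to the exponents in $g+Bn+\Z Be_s$.
\end{proof}

\subsection{Structure constant}

\begin{proposition}\label{gap}
In both settings, there are $b,c\in\B$ and $e\in\Z$ such that
\[r^b_{\theta_i,c}=v^e\prod_{\alpha=1}^\rho(1+v^{2N_\alpha-2}).\]
\end{proposition}
\begin{proof}
Define $d\in\N^S$ on each block $Q_N$ by $d_k=1$ and $d_u=d_{p_t}=N+1$. Let $g=a+\gamma(d)$, where $a$ vanishes on $S$ and is large outside $S$. For $J\subset K$ put $n_J=e_S-e_{K\setminus J}$.

\emph{Step 1: $f_{g,n_J}=1$ for all $J$.} We have $D(g,n_J)=\chi(n_J,d-n_J)$. A block contributes $(N+1)N-N^2-N=0$ to it, whether or not its vertex $k$ lies in $J$. By Lemma \ref{deg}, it is enough to show that $n_J$ occurs in $L_g$.

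In each block, mutate at all $p_t$, then at $u$, then again at all $p_t$. At $q^{1/2}=1$, the new variables at $u$ and at $p_t$ are
\[z^{g_0}\Bigl(1+y_u\prod_{s}(1+y_{p_s})\Bigr)\qquad\text{and}\qquad z^{g_t}\Bigl(1+y_u\prod_{s\neq t}(1+y_{p_s})\Bigr),\]
where $g_0=-e_u$ and $g_t=e_{p_t}-e_u$ on $S\setminus K$. The product of all these variables is a cluster monomial whose degree agrees with $g$ on $S\setminus K$. Multiply it by high powers of the unmutated variables. We get a cluster monomial $L_{g'}$ with $g'-g\in\N^V$. By (B5) applied to $z^{g'-g}L_g$, whatever occurs in $L_{g'}$ occurs in $L_g$. In particular this holds for the vector that equals $n_J$ on the blocks with $k\notin J$ and vanishes on the other blocks.

Starting from this vector, we fill in the blocks with $k\in J$ one at a time, using Lemma \ref{string} and the bounds $0\leqslant n\leqslant d$. By \eqref{euler}, the integer $\ell$ at a vertex $s$ is
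\[d_s-\sum_{s\to t}(d_t-n_t)-\sum_{t\to s}n_t .\]
First raise $n_u$ from $0$ to $N+1$; here $\ell=N+1$. Then raise $n_k$ from $0$ to $1$; here $\ell=1$. Then lower $n_u$ from $N+1$ to $1$; here $\ell=N$. Finally raise each $n_{p_t}$ from $0$ to $1$; here $\ell=1$. Thus $n_J$ occurs.

\emph{Step 2: a Laurent coefficient of $\theta L_g$.} Let $\hat g=h+g+Be_S$. The exponents of $L_g$ lie in $g+B\N^S$. By Lemma \ref{piece}, the terms of $\theta L_g$ with exponent $\hat g$ are therefore the products
\[z^{h+Be_{K\setminus J}}\,z^{g+Bn_J},\qquad J\subset K.\]
By \eqref{prod} and \eqref{euler}, such a product is $q^{\Omega(h,g)}z^{\hat g}$ times $q$ to the power
\[-\chi(e_{K\setminus J},d-n_J)+\chi(n_J,e_J).\]
A block contributes $N-1$ to this exponent if $k\notin J$, and $1-N$ if $k\in J$. So the coefficient of $z^{\hat g}$ in $\theta L_g$ is
\begin{equation}\label{coef}
q^{\Omega(h,g)}\prod_\alpha(q^{N_\alpha-1}+q^{1-N_\alpha}).
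\end{equation}

\emph{Step 3: \eqref{coef} is the coefficient of $L_{\hat g}$.} By positivity, the degree of each element of $\mathcal B$ appearing in $\theta L_g$ is an exponent of $\theta L_g$. These exponents lie in the translate by $a$ of a finite set independent of $a$. So they are all admissible when $a$ is large outside $S$. By Lemma \ref{deg}, such an element can contain $z^{\hat g}$ only if its degree is $\hat g-Bm$ with $m\in\N^S$. As this degree is an exponent of $\theta L_g$, Lemma \ref{piece} gives $m\leqslant e_S$.

By \eqref{euler}, the restriction of $\hat g$ to a block is $(2N-2)e_k$. So the block contributes
\[-(2N-2)m_k-\chi(m,m)\]
to $D(\hat g-Bm,m)$, where $m$ is now restricted to that block. The entries of $m$ are $0$ or $1$, so $\chi(m,m)$ is the number of vertices minus the number of arrows in its support. If $m\neq0$ and $m_k=0$, the support is a forest and $\chi(m,m)\geqslant1$. If $m_k=1$, then $\chi(m,m)\geqslant1-N$, and the contribution is at most $1-N<0$.

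Hence $D(\hat g-Bm,m)<0$ for all $m\neq0$, and by Lemma \ref{deg} only $L_{\hat g}$ contributes to $z^{\hat g}$. Up to powers of $v^{1/2}$ we have $L_g=c^*$ and $L_{\hat g}=b^*$ with $b,c\in\B$, and the proposition follows.
\end{proof}

\section{Structure constant of multiplication and comultiplication}\label{s5}

\subsection{A congruence}
Fix a simple edge $i,j$ and $b,c\in\B$ with $|b|=|c|+i$. In this section $c'$ runs over the elements of $\B$ of degree $|c|$. Put $[n]_+=[n]$ for $n>0$, and $[n]_+=0$ otherwise. Write
\[r^b_{\theta_i,c'}=\sum_sP_{c',s}v^s,\qquad H_{c'}(n)=\sum_sP_{c',s}[n+s]_+,\qquad n_\zeta=\zeta_i-i\cdot|c|.\]
We drop the subscript $c'$ when $c'=c$.

Let $Z\subset\dot\U$ be the span of the $x^+y^-1_\zeta$ with $|y|-|c|\notin\N[I]$. By (B3), it is also the span of the corresponding $x\di_\zeta y$, and $x\di_\zeta c'\equiv x^+c'^-1_\zeta$ modulo $Z$. The space $Z$ is stable under left multiplication by $\U^+$. Each component of $\dot\Delta$ maps it to $\dot\U\otimes Z$.

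\begin{lemma}\label{cong}
Let $x\in\B$ and write $r_i(x)=\sum_{x'\in\B,\,t\in\Z}R_{x',t}v^tx'$. Then
\[x^+b^-1_\zeta\equiv x\di_\zeta b+\sum_{x',t,c'}R_{x',t}\,H_{c'}(n_\zeta+t)\;x'\di_\zeta c'\pmod Z.\]
\end{lemma}
\begin{proof}
By (B3), we have $x^+b^-1_\zeta\equiv x\di_\zeta b+\sum\beta_{x',c'}\,x'\di_\zeta c'$ with bar-invariant coefficients. Apply both sides to $\xi\otimes\eta\in\oL_\lambda\otimes\Lambda_{\lambda'}$, where $\lambda'-\lambda=\zeta$ and $\lambda$ is large. We compare the coefficients of $x'^+\xi\otimes c'^-\eta$. Elements of $Z$ do not contribute. On the right we get $\beta_{x',c'}$ modulo $v^{-1}\Z[v^{-1}]$.

By \cite[Proposition 3.1.6, Lemma 1.2.14]{L},
\[E_ib^-\eta=\frac{K_i\,{}_ir(b)^--r_i(b)^-K_{-i}}{v-v^{-1}}\,\eta,\qquad r_i(b)=v^{i\cdot|c|}\,\overline{{}_ir(b)}.\]
Together with \eqref{cop}, this shows that on the left we get
\[\sum_{s,t}R_{x',t}P_{c',s}\,v^{t-\lambda_i}\,[\lambda'_i-i\cdot|c|+s].\]
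For $m,n\geqslant0$ we have $v^{-m}[n]\equiv[n-m]_+$ modulo $v^{-1}\Z[v^{-1}]$. A bar-invariant Laurent polynomial is determined by its class modulo $v^{-1}\Z[v^{-1}]$, so the lemma follows.
\end{proof}

\subsection{Multiplication}

\begin{proposition}\label{mult}
Let $T\geqslant1$ and $n=n_\zeta$. The coefficient of $\theta_j^{(T+1)}\di_\zeta c$ in $E_j\cdot\bigl((\theta_i\theta_j^{(T)})\di_\zeta b\bigr)$ is
\[\sum_{s;\ 0<n+s\leqslant T}P_s\,[n+s].\]
\end{proposition}
\begin{proof}
The elements $\theta_i\theta_j^{(m)}$ and $\theta_j^{(m)}\theta_i$ lie in $\B$. Their images under $r_i$ are $v^{-m}\theta_j^{(m)}$ and $\theta_j^{(m)}$. The Serre relation gives
\[\theta_j\theta_i\theta_j^{(T)}=\theta_j^{(T+1)}\theta_i+[T]\,\theta_i\theta_j^{(T+1)}.\]
By Lemma \ref{cong}, the product is congruent modulo $Z$ to
\[\bigl(E_j^{(T+1)}E_i+[T]E_iE_j^{(T+1)}\bigr)b^-1_\zeta-[T+1]\sum_{c'}H_{c'}(n-T)E_j^{(T+1)}c'^-1_\zeta .\]
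By the same lemma, the required coefficient is
\[H(n)+[T]H(n-T-1)-[T+1]H(n-T).\]
Finally, $[m]_++[T][m-T-1]_+-[T+1][m-T]_+$ equals $[m]$ for $0<m\leqslant T$ and vanishes otherwise.
\end{proof}

\subsection{Comultiplication}
Let $l\in I$ be a third vertex and let $T\geqslant2$. Put
\[x=\theta_l\theta_i\theta_j^{(T)}\theta_i,\quad x_1=\theta_l\theta_i\theta_j^{(T)},\quad x_2=\theta_l\theta_j^{(T)}\theta_i,\quad x_0=\theta_l\theta_j^{(T)}.\]
These elements lie in $\B$ by \cite[\S14.5.4]{L} and (B1).

\begin{proposition}\label{comult}
Let $\zeta=\zeta'+\zeta''$ with $\zeta'_i=-1$ and $\zeta'_j=0$. Put $n=n_{\zeta''}$ and $\kappa=v^{\zeta'_l+i\cdot l}$. The coefficient of $E_i1_{\zeta'}\otimes(x_0\di_{\zeta''}c)$ in $\dot\Delta(x\di_\zeta b)$ is
\[\kappa\sum_{s;\ 0<n+s<T}P_s\,v^{-n-s}.\]
\end{proposition}
\begin{proof}
For $u\in\dot\U1_\zeta$, let $\pi(u)$ be the coefficient of this tensor in $\dot\Delta(u)$. Then $\pi$ vanishes on $Z$. We have $n_\zeta=n-1$ and $r_i(x)=x_1+v^{2-T}x_2$. By Lemma \ref{cong},
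\[x\di_\zeta b\equiv x^+b^-1_\zeta-\sum_{c'}\bigl(H_{c'}(n-1)\,x_1^++H_{c'}(n+1-T)\,x_2^+\bigr)c'^-1_\zeta .\]
By \eqref{cop},
\[\pi(x_1^+c'^-1_\zeta)=\kappa\,\delta_{c,c'},\qquad \pi(x_2^+c'^-1_\zeta)=\kappa v^{-T}\delta_{c,c'}.\]

Now consider $x^+b^-1_\zeta$. A term of $\Delta(b^-)$ can contribute only if its first factor is $1$ or $F_i$. In the second case, the relevant first factor in $\dot\Delta(x^+b^-1_\zeta)$ is a multiple of $E_i^{(2)}F_i1_{\zeta'}$. This is a canonical basis element because $\zeta'_i=-1$ \cite[\S25.3]{L}, so it does not contribute. In the first case we use ${}_ir(x)=v^{i\cdot l}(x_2+v^{2-T}x_1)$ and obtain the term
\[\kappa\,E_i1_{\zeta'}\otimes(v^{-1}x_2^++v^{1-T}x_1^+)\,b^-1_{\zeta''}.\]
Since $r_i(x_2)=x_0$ and $r_i(x_1)=v^{-T}x_0$, Lemma \ref{cong} gives
\[\pi(x^+b^-1_\zeta)=\kappa\bigl(v^{-1}H(n)+v^{1-T}H(n-T)\bigr).\]
Put $H'(n)=v^{-1}H(n)-H(n-1)=\sum_{n+s>0}P_sv^{-n-s}$. Collecting the terms, we find
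\[\pi(x\di_\zeta b)=\kappa\bigl(H'(n)-v^{1-T}H'(n+1-T)\bigr),\]
which is the stated sum.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Theorem \ref{upper}, it remains to realize the nonzero elements of $\mathcal L$ and $\mathcal P$. Let $n_1,\dots,n_\rho$ be positive integers of the same parity. Choose $T>\max n_\alpha$, also of this parity, and define $N_\alpha\geqslant2$ by $2N_\alpha-2=T+n_\alpha$. Proposition \ref{gap} gives $b,c\in\B$ with
\[\sum_sP_sv^s=v^e\prod_\alpha(1+v^{T+n_\alpha}).\]
This holds in the given infinite type, and in type $A$ of large rank.

Take $n=-e-T$ and expand the product. The constant term has $n+s=-T$. The terms that use exactly one $\alpha$ have $n+s=n_\alpha$. All other terms have $n+s>T$.

Choose $\zeta$ with $n_\zeta=n$. Proposition \ref{mult} gives the multiplication constant $\sum_\alpha[n_\alpha]$, with left factor a Chevalley generator. So every element of $\mathcal L$ occurs.

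In both settings $|I|\geqslant3$, so Proposition \ref{comult} applies. Choose $\zeta''$ with $n_{\zeta''}=n$. We obtain the comultiplication constant $\kappa\sum_\alpha v^{-n_\alpha}$. Since $\zeta'_l$ is arbitrary, $\kappa$ is an arbitrary power of $v$. Every nonzero element of $\mathcal P$ has this form. \qed

\end{document}
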